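\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\out}{{\rm out}}
\newcommand{\inn}{{\rm in}}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}

\begin{document}

\begin{center}
{\large\bf TWO-BODY NON-LEPTONIC DECAYS\\ FROM EQUAL-TIME CORRELATION FUNCTIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that two-body decay amplitudes, strong phases included, can be obtained from a plateau in the spatial distance of equal-time correlation functions. No resonance model, smoothness hypothesis or inverse Laplace transform is used, and any number of inelastic channels may be open. The proof rests on the Wightman axioms and on conditions on the mass spectrum which hold for the $\pi\pi$ and $K\pi$ channels. The plateau is approached exponentially fast. Up to a Gaussian tail, it gives the amplitude averaged over Gaussians of width $\sigma$ in the final rapidities. Errors on the amputated correlation function are amplified by a factor arbitrarily close to $\exp(\pi^2/8\sigma^2)$, whatever the energy and the required accuracy. This factor is optimal.
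\end{abstract}

\section*{Introduction}

The interpretation of direct CP violation in $K$, $D$ and $B$ decays requires the moduli and the strong phases of two-body amplitudes. Chiral perturbation theory and factorization provide them in the limits of small and large energy release, with corrections that are hard to control. Lattice QCD needs neither limit, but it gives Euclidean correlation functions. Maiani and Testa \cite{mt} found two obstacles to using their large-time behaviour:
\begin{itemize}
\item The term with the physical time dependence contains the average of the {\it in} and {\it out} amplitudes, so that the phase is missing.
\item Above threshold this term is exponentially smaller than off-shell contributions from lighter states.
\end{itemize}

Ciuchini, Franco, Martinelli and Silvestrini \cite{cfms} showed that both obstacles can be removed if rescattering is dominated by resonances with smooth couplings. Model-independent methods came later. The finite-volume relation of Lellouch and L\"uscher \cite{ll} now covers coupled channels and three particles \cite{hs}, but it must treat every open channel. At arbitrary energy one can instead approximate a suitable function of the Hamiltonian by Euclidean evolution operators \cite{bf,bh,brh,pt}; see ref.~\cite{recent} for recent developments. The most complete result of this kind is due to Patella and Tantalo \cite{pt}. They prove that amplitudes between wave packets are double limits of linear combinations of Euclidean correlators, and they bound the error of the approximation. The inverse problem remains, however. The functions to be approximated, which have compact support or a pole close to the real axis, are not Laplace transforms of integrable weights. The coefficients therefore grow without bound as the accuracy improves, even for fixed wave packets. The method of Hansen and Kanwar \cite{hk} has no inverse problem, but it reaches the pion form factor only for $\Re s<4m_\pi^2$.

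In this paper we obtain physical decay amplitudes with weights that stay bounded. We place the field of one final meson at the same time as the weak Hamiltonian, at a large distance $L$ from it. We divide by the free propagator and integrate over the Lorentz frame of the other two hadrons with an explicit complex weight. We prove that:
\begin{itemize}
\item The integral converges exponentially as $L\to\infty$, at any rate below $m_\pi$ for two pions, eq.~(\ref{rate}).
\item Above a narrow threshold region, its limit is exactly the {\it out} amplitude for one ordering of the final rapidities and the {\it in} amplitude for the other, eq.~(\ref{identity}). Gaussian wave packets select the former, eq.~(\ref{main}).
\item The amplification of errors has a finite limit as $L\to\infty$, independent of the energy, eq.~(\ref{stab}). Its dependence on the resolution is the best possible.
\end{itemize}
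We also give an example in which the rest-frame correlation function used in refs.~\cite{mt,cfms,brh} must be known with a precision exponential in the mass of the decaying meson, while the equal-time function has a plateau uniformly in that mass.

Several ingredients are known. Imaginary boosts of fields localized in a wedge go back to Bisognano and Wichmann \cite{bw}. The connection between exponential tails in space and amplitudes at complex momenta appears in L\"uscher's mass formula \cite{lu}, and the tails of equal-time hadronic correlators are studied in ref.~\cite{jls}. The closest precursor of eq.~(\ref{identity}) is due to Borchers, Buchholz and Schroer \cite{bbs}. They found the same {\it in}/{\it out} pattern for wedge-local operators that create one-particle states, under a temperateness assumption. They also proved that this assumption excludes elastic scattering in four dimensions, and we do not make it. The exchange of operators between opposite wedges is used there and in ref.~\cite{duell}.

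Two limitations should be stated at once. Our condition on the masses covers $K$, $D$ and $B$ decays to $\pi\pi$ and $K\pi$, but not the $K\bar K$ or $D\pi$ channels. Moreover, as in refs.~\cite{mt,pt}, we work in the continuum and in infinite volume. We take matrix elements between moving one-particle states as the input, and we make no claim about their numerical cost.

\section*{The equal-time correlation function}

We consider a theory obeying the Wightman axioms, with vacuum $\Omega$, four-momentum $P=(H,\vec P)$ and translations $U(a)=e^{iP\cdot a}$. Masses and lengths are measured in a fixed unit. We write $q^\pm=q^0\pm q^3$. On the mass shell $q^\pm=m_\perp e^{\pm\theta}$, with $m_\perp^2=m^2+q_\perp^2$, and the invariant measure is $d\tilde q=d\theta\,d^2q_\perp/2(2\pi)^3$. We set $|f\rangle=\int d\tilde q\,f(q)|q\rangle$ and $\hat g(q)=\int d^4x\,e^{iq\cdot x}g(x)$.

The final mesons are annihilated by mutually local spinless fields $\Pi_1$ and $\Pi_2$, which may coincide. With $\Pi^\dagger_j(g)=\int d^4x\,g(x)\Pi^\dagger_j(x)$ and $\|\Psi\|_\ell=\|(1+H)^\ell\Psi\|$, temperedness gives
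\be
\|\Pi_i^\dagger(g)\Pi_j^\dagger(b)\Omega\|_\ell\le |g|\,|b|\,, \label{temp}
\ee
where $|\cdot|$ is a Schwartz norm depending on $\ell$. Our assumptions concern only the spectrum:
\begin{enumerate}
\item $\Pi_j^\dagger(x)\Omega$ consists of a one-particle state of mass $m_j>0$, normalized by $\langle q|\Pi_j^\dagger(x)|\Omega\rangle=e^{iq\cdot x}$, and of states of mass at least $m_j'$.
\item The gaps are large enough that
\be
c_0\equiv m_1'\Bigl(1-\frac{m_1}{m_1'}-\frac{m_2}{m_2'}\Bigr)>0\,. \label{c0}
\ee
\item Apart from the vacuum, $\Pi_1^\dagger\Pi_2^\dagger\Omega$ contains no state of mass below $m_1+m_2$.
\end{enumerate}
In isospin-symmetric QCD, $m'=3m_\pi$ for the pion and $m'=m_K+2m_\pi$ for the kaon. Hence $c_0=m_\pi$ for $\pi\pi$, while for $K\pi$ eq.~(\ref{c0}) reads $m_K<4m_\pi$, which is true for the physical masses. Assumption 3 follows in these channels from parity and the absence of bound states.

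Let $|D\rangle$ be a smooth wave packet of the decaying meson, and let $\Phi$ be ${\cal H}_W(0)|D\rangle$ with its vacuum component subtracted. By temperedness $\|\Phi\|_{-\ell}<\infty$ for some $\ell\ge 0$, which we fix. We shall use no other property of $\Phi$. The amplitude is the locally square-integrable function
\[
A(q,k)={}_{\out}\langle q,k|\Phi\rangle\,.
\]

We parametrize the wedge $W=\{x^3<-|x^0|\}$ by
\[
x=\Lambda_\eta(0,x_\perp,-\rho)=(-\rho\sinh\eta,\,x_\perp,\,-\rho\cosh\eta)\,,\qquad d^4x=\rho\,d\rho\,d\eta\,d^2x_\perp\,,
\]
where $\Lambda_\eta$ is a boost along the third axis. The amputated correlation function is
\be
R(\rho,\eta,q_\perp)=\frac{2\pi}{K_0(m_{1\perp}\rho)}\int d^2x_\perp\,e^{-iq_\perp\cdot x_\perp}\,\langle f_2|\Pi_1(x)|\Phi\rangle\,. \label{ratio}
\ee
This is a Euclidean quantity. Indeed, by Lorentz invariance,
\be
\langle f_2|\Pi_1(x){\cal H}_W(0)|D\rangle=\langle\Lambda_{-\eta}f_2|\Pi_1(0,x_\perp,-\rho)\,{\cal H}_W(0)|\Lambda_{-\eta}D\rangle\,. \label{eqtime}
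\ee
The two operators on the right are at equal times, where Euclidean and Minkowski fields agree. The external states are isolated by ordinary ground-state dominance. Equation (\ref{eqtime}) is the four-point function of ref.~\cite{cfms} at $t_2=0$, in position space.

We now construct the weight. Fix $0<c<c_0$ and put $\beta=m_1'/m_2'$. Choose $\gamma_j>m_j$ and $\Gamma_j<m_j'-m_j$ such that
\be
\Gamma_1-\beta\gamma_2>c\,,\qquad \beta\Gamma_2-\gamma_1>c\,. \label{expo}
\ee
This is possible because both left-hand sides tend to $c_0$ at the limiting values. Take $w>0$ with $(m_j^2+w^2)^{1/2}<\min(\gamma_j,m_j'-\Gamma_j)$.

Let ${\cal A}$ be the space of wave functions $f(\theta,q_\perp)$ that are holomorphic for $|\Im\theta|<5$, smooth in $q_\perp$, zero for $|q_\perp|\ge w$, and have finite seminorms $\sup e^{N|\Re\theta|}|\partial^n_{q_\perp}f|$ for all $N$ and $n$. For $f\in{\cal A}$, omitting the particle label, define
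\begin{align}
\psi(\rho,\eta,q_\perp)&=\frac1{2\pi i}\int_{\cal C}d\tau\,e^{m_\perp\rho\cosh\tau}f(\eta+i\pi/2+\tau,q_\perp)\,, \label{psi}\\
g_L(\rho,\eta,q_\perp)&=\frac12\Bigl[u'(\rho-L)\,\psi+u(\rho-L)\Bigl(2\partial_\rho\psi+\frac{\psi}{\rho}\Bigr)\Bigr]\,. \label{gL}
\end{align}
The contour ${\cal C}$ joins $\infty-i\pi$, $-i\pi$, $i\pi$ and $\infty+i\pi$ by straight lines. The window $u\ge0$ is smooth, has compact support in $(0,\infty)$ and has unit integral. We put $g_L(x)=(2\pi)^{-2}\int d^2q_\perp e^{iq_\perp\cdot x_\perp}g_L(\rho,\eta,q_\perp)$ in $W$ and $g_L(x)=0$ elsewhere. With $f=f_1$, our estimator is
\be
A_L=\langle\Pi_1^\dagger(g_L)f_2|\Phi\rangle=\int d\rho\,d\eta\,d^2q_\perp\,{\cal K}_L\,R\,,\qquad
{\cal K}_L=\frac{\rho K_0(m_{1\perp}\rho)}{(2\pi)^3}\,g_L^*\,. \label{est}
\ee

Let us first find the state that $g_L$ creates from the vacuum. We say that test functions $g_L$ supported in $W$ {\it represent} $f$ if there are test functions $r_L$ such that
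\be
\Pi^\dagger(g_L)\Omega=|f\rangle+\Pi^\dagger(r_L)\Omega\,,\qquad |g_L|\le Ce^{\gamma L}\,,\qquad |r_L|\le Ce^{-\Gamma L} \label{family}
\ee
in every Schwartz norm, for $L$ bounded away from zero. {\it The functions (\ref{gL}) represent $f$, with $C$ a continuous seminorm of $f$.}

To prove this, let $-\pi/2\le\Im\eta\le0$. The argument of $f$ in eq.~(\ref{psi}) then has imaginary part at most $3\pi/2<5$ in modulus. The exponential is bounded by $e^{m_\perp\rho}$ on the vertical part of ${\cal C}$ and equals $e^{-m_\perp\rho\cosh\Re\tau}$ on the rest. Every derivative of $\psi$ is therefore bounded by $C\rho^ne^{m_\perp\rho}e^{-N|\Re\eta|}$, with $N$ arbitrary. Cartesian coordinates and derivatives cost only powers of $\rho$ and $e^{|\eta|}$, and the bound on $|g_L|$ follows.

For $q$ in the forward cone, write $q^\pm=\mu e^{\pm\theta}$. Then $q\cdot x=\mu\rho\sinh(\theta-\eta)-q_\perp\cdot x_\perp$. Since $|e^{iq\cdot x}|\le1$ for $-\pi/2\le\Im\eta\le0$, we may shift the contour:
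\be
\hat g_L(q)=\int\rho\,d\rho\,d\eta\;g_L(\rho,\eta-i\pi/2,q_\perp)\,e^{-\mu\rho\cosh(\theta-\eta)}\,. \label{ft}
\ee
Write $f=\int d\nu\,\tilde f(\nu,q_\perp)e^{i\nu\theta}$, where $\tilde f=O(e^{-4|\nu|})$. By Schl\"afli's integral, the $\tau$ integration multiplies $\tilde f$ by $I=I_{-i\nu}(m_\perp\rho)$. The $\eta$ integration multiplies it by $2K$, with $K=K_{i\nu}(\mu\rho)$. Integrating $u'$ by parts, we get
\[
\hat g_L(q)=\int d\nu\,\tilde f\,e^{i\nu\theta}\int d\rho\,u(\rho-L)\,\rho\,(K\partial_\rho I-I\partial_\rho K)\,.
\]
On shell, $\mu=m_\perp$ and the Wronskian equals $1/\rho$. Thus $\hat g_L=f$ on shell, for every $L$.

Finally, choose $m''<m'$ with $m''-(m^2+w^2)^{1/2}>\Gamma$. Let $\hat r_L$ be $\hat g_L$ multiplied by a smooth step in $q^2$, which rises from $0$ at $m''^2$ to $1$ at $m'^2$, and restricted to $q^0>0$. Assumption 1 gives the first relation in eq.~(\ref{family}). By eq.~(\ref{ft}), the derivatives of $\hat r_L$ are bounded by $C(\mu L)^ne^{-(\mu-m_\perp)L}e^{-N|\theta|}$, with $\mu\ge m''$. This gives the last bound in eq.~(\ref{family}).

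We can now take $L\to\infty$. Reflecting $x^3$ in the construction above, we obtain functions $b_L$, with remainders $s_L$, that represent $f_2\in{\cal A}$ in the opposite wedge $-W$. Let $g_L$ be any family representing $f_1$ in $W$. By locality $\Pi_1^\dagger(g_L)$ commutes with $\Pi_2^\dagger(b_{L'})$, and so
\be
\Pi_1^\dagger(g_L)|f_2\rangle-\Pi_2^\dagger(b_{L'})|f_1\rangle
=\Pi_2^\dagger(b_{L'})\Pi_1^\dagger(r_L)\Omega-\Pi_1^\dagger(g_L)\Pi_2^\dagger(s_{L'})\Omega\,. \label{swap}
\ee
By eqs.~(\ref{temp}), (\ref{expo}) and (\ref{family}), the right-hand side is $O(e^{-cL})$ when $|L'-\beta L|\le\beta$. Using the same $L'$ for $L$ and for any point of $[L,L+1]$, we see that $\Pi_1^\dagger(g_L)|f_2\rangle$ varies by $O(e^{-cL})$ on that interval. It therefore has a limit $\Xi(f_1,f_2)$, and
\be
\bigl\|\Pi_1^\dagger(g_L)|f_2\rangle-\Xi(f_1,f_2)\bigr\|_\ell\le Ce^{-cL}\,. \label{rate}
\ee
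The same holds with any power of $H$. The constant $C$ is proportional to the product of the constants in eq.~(\ref{family}) for the two families.

Equation (\ref{swap}) also shows that the limit depends on $g_L$ only through $f_1$. In particular it vanishes if $g_L$ represents zero. The map $\Xi$ is bilinear and continuous on ${\cal A}\times{\cal A}$, it is covariant under $\Lambda_\eta$, and its values have $|P_\perp|\le2w$. Since $i\partial^\mu g_L$ represents $q^\mu f_1$,
\be
P^\mu\,\Xi(f_1,f_2)=\Xi(q^\mu f_1,f_2)+\Xi(f_1,k^\mu f_2)\,. \label{mom}
\ee

\section*{The Haag--Ruelle theorem and physical interpretation of the limit}

Write $\Psi_{\out}(F)=\int d\tilde q\,d\tilde k\,F(q,k)|q,k\rangle_{\out}$, and similarly $\Psi_\inn(F)$. Their norms are at most $\sqrt2$ times the $L^2$ norm of $F$. Let $s_w=[(m_1^2+w^2)^{1/2}+(m_2^2+w^2)^{1/2}]^2$. We shall prove that, {\it after projection on the spectral subspace $P^+P^->s_w$,}
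\be
\Xi(f_1,f_2)=\Psi_\out\bigl(f_1f_2\,1_{\theta_1<\theta_2}\bigr)+\Psi_\inn\bigl(f_1f_2\,1_{\theta_1>\theta_2}\bigr)\,. \label{identity}
\ee
Meson 1 is created on the left of meson 2. The pair is thus outgoing if meson 1 has the smaller rapidity, and incoming otherwise. The proof moves meson 1 further to the left and compares the result with the Haag--Ruelle limit.

Let $V[F]$ be the vector $\Pi_1^\dagger(x)\Pi_2^\dagger(x')\Omega$ smeared with the test function whose Fourier transform is $F(q,k)$. Multiplying $F$ by $\chi(q+k)$ multiplies $V[F]$ by $\chi(P)$. If $k$ is confined to a thin neighbourhood of its positive mass shell, assumption 1 gives $V[(k^2-m_2^2)F]=0$. In that case $V[F]$ depends only on the values of $F$ at on-shell $k$.

We need the Haag--Ruelle construction \cite{hr} with a general phase. Let $Z$ be a compact set of on-shell pairs $(q,k)$ with $\theta_1<\theta_2$. Let $\varphi$ be real and smooth near $Z$, and zero when both momenta are on shell. Suppose that the vector $\partial\varphi/\partial q_\mu-\partial\varphi/\partial k_\mu$ lies in $W$ on $Z$. {\it Then, for $F$ supported close enough to $Z$ and for every $n$,}
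\be
\bigl\|V[Fe^{iz\varphi}]-\Psi_\out(F)\bigr\|\le z^{-n}|F|_n\,,\qquad z\ge1\,, \label{hr}
\ee
{\it where $|\cdot|_n$ is a Schwartz norm. If $\theta_1>\theta_2$ on $Z$, the same holds with $\Psi_\inn$.}

The argument follows that of Hepp. The usual phase is
\[
\varphi_0=q^0-(m_1^2+\vec q^{\,2})^{1/2}+k^0-(m_2^2+\vec k^2)^{1/2}\,.
\]
It has the stated properties, since its gradient difference is $(0,\vec v_1-\vec v_2)$, with $v_j^3=\tanh\theta_j$. Consider $Y(z_0,z_1)=V[Fe^{i(z_0\varphi_0+z_1\varphi)}]$ for $z_0,z_1\ge0$, and put $z=z_0+z_1$.

A derivative of $Y$ inserts $i\varphi_0$ or $i\varphi$. Each has the form $a(q^2-m_1^2)+b(k^2-m_2^2)$ with smooth $a$ and $b$. The second term contributes zero. The first would contribute zero if the fields were in the opposite order, so their product can be replaced by their commutator. As $W$ is convex, the gradient difference of $(z_0\varphi_0+z_1\varphi)/z$ stays in a compact subset of $W$. Split the position-space test function with a smooth cutoff in $(x-x')/z$, supported in $W$ and equal to one near that subset. The inner part contributes zero by locality. On the outer part, $\partial_q-\partial_k$ applied to the total phase has modulus at least a constant times $z+|x-x'|$. Repeated integration by parts makes this part $O(z^{-n})$ in every Schwartz norm.

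The gradient of $Y$ thus falls faster than any power of $z$. Integrate it from $(0,z)$ to $(z,0)$ and then to $(\infty,0)$. The limit $Y(\infty,0)$ is $\Psi_\out(F)$ by definition when $F$ is a product, and by linearity and continuity in general. This proves eq.~(\ref{hr}). For $\theta_1>\theta_2$ one uses $-\varphi_0$.

We turn to eq.~(\ref{identity}). Let $\chi(Q)$ be smooth, with compact support in the region $Q^+>0$, $Q^+Q^->s_w$. Extend $f_2$ off shell with a thin smooth cutoff in $k^2$, and set $Q=q+k$. Then
\[
\chi(P)\,\Pi_1^\dagger(g_L)|f_2\rangle=V[F_L]\,,\qquad F_L=\chi(Q)\,\hat g_L(q)f_2(k)\,.
\]
For $k$ on shell,
\begin{align}
p_2\equiv k^+\bigl[(Q-k)^2-m_1^2\bigr]&=(Q^+-k^+)(Q^-k^+-m_{2\perp}^2)-m_{1\perp}^2k^+ \nonumber\\
&=-Q^-(k^+-\kappa_+)(k^+-\kappa_-)\,. \label{poly}
\end{align}
The roots depend only on $Q$ and $q_\perp=Q_\perp-k_\perp$. On the support of $F_L$ these variables lie in a compact set, near which the roots are smooth and $\kappa_+>\kappa_->0$. They describe the two on-shell pairs with the given $Q$ and $q_\perp$. The root $\kappa_+$ has $\theta_1<\theta_2$, and $\kappa_-$ has $\theta_1>\theta_2$. Define
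\[
e_\pm=\frac{k^+-\kappa_\mp}{\kappa_\pm-\kappa_\mp}\,,\qquad
\varphi_\pm=\frac12\Bigl(\kappa_\pm-\frac{m_{2\perp}^2}{\kappa_\pm}\Bigr)-k^3\,.
\]
We have $e_++e_-=1$, while $e_\pm=1$ and $\varphi_\pm=0$ on the corresponding branch. Also, $\varphi_\pm-q^3$ is a function of $Q$ and $q_\perp$ only. We study $V_\pm(z)=V[F_Le_\pm e^{iz\varphi_\pm}]$ in two ways.

First, $V_\pm$ is almost independent of $z$. For $k$ on shell, eq.~(\ref{poly}) gives
\[
e_\pm\varphi_\pm=(q^2-m_1^2)\,\frac{Q^+-q^++m_{2\perp}^2/\kappa_\pm}{2Q^-(\kappa_\pm-\kappa_\mp)}\,.
\]
Hence
\[
\frac{dV_\pm}{dz}=\sum_{j=0,1}V\bigl[B_j(Q,q_\perp;z)\,(q^+)^j(q^2-m_1^2)\,e^{izq^3}\hat g_L(q)f_2(k)\bigr]\,.
\]
The $B_j$ can be taken smooth, with fixed compact support and with derivatives polynomially bounded in $z$. Write them as Fourier integrals of $e^{iQ\cdot a-iq_\perp\cdot b_\perp}$. Then $dV_\pm/dz$ is a superposition of vectors $U(a)\Pi_1^\dagger(d_L)|f_2\rangle$, where $d_L$ is $(\Box+m_1^2)g_L$ or a first derivative of it, translated by $(0,b_\perp,-z)$. This translation maps $W$ into itself. So $d_L$ represents zero, with constants polynomial in $|b_\perp|$ and $z$. By eq.~(\ref{rate}) there is a fixed $N$ such that
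\be
\|V_\pm(z)-V_\pm(0)\|\le C(1+z)^Ne^{-cL}\,. \label{small}
\ee

Second, $V_\pm$ approaches a scattering state on average. Take a smooth $v$ of unit integral supported in $(1,2)$. In $\bar V_\pm(z)=\int dt\,v(t)V_\pm(tz)$ the exponential is replaced by $\hat v(z\varphi_\pm)$. Split the test function with a narrow smooth cutoff in $\varphi_\pm$, equal to one near zero. The outer part is $O(z^{-n}e^{\gamma_1L})$ for every $n$, because $\hat v$ decreases rapidly. On the inner part both $\varphi_\pm$ and $k^2-m_2^2$ are small, so $(q,k)$ is close to the branch $\kappa_\pm$. The gradient difference of $\varphi_\pm$ has time component $0$ and third component $-1$, and lies in $W$. Equation (\ref{hr}) applies and gives
\be
\bigl\|\bar V_+(z)-\chi(P)\Psi_\out(f_1f_21_{\theta_1<\theta_2})\bigr\|\le C_nz^{-n}e^{\gamma_1L}\,, \label{large}
\ee
together with the analogous bound for $\bar V_-$ and $\Psi_\inn$.

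Now put $z=e^{cL/2N}$ and take $n>2N\gamma_1/c$. The errors in eqs.~(\ref{small}) and (\ref{large}) both vanish as $L\to\infty$, while $V_+(0)+V_-(0)\to\chi(P)\Xi$. Since $\chi$ is arbitrary, eq.~(\ref{identity}) is proved.

It remains to control the threshold region, where the roots merge and become complex. Take $f_j=G_j(\theta)h(q_\perp)$ with $h$ fixed, and $0<\alpha<1$. Let $E_\Delta$ project on $|P^+P^--(m_1+m_2)^2|\le\Delta$, and let ${\cal M}_j(\Theta)$ be the maximum of $|G_j|$ on the complex disc $|\theta-\Theta|\le\alpha$. {\it For $\Delta$ and $w$ small enough,}
\be
\|E_\Delta\Xi(f_1,f_2)\|_\ell\le C\sum_{n\in{\mathbb Z}}e^{\ell|n|}\sup_{n-1\le\Theta\le n+1}{\cal M}_1(\Theta){\cal M}_2(\Theta)\,, \label{thr}
\ee
{\it with $C$ independent of $G_1$ and $G_2$.} Thus only nearly equal rapidities contribute near threshold.

Use a partition of unity in $\Theta=\frac12\ln(Q^+/Q^-)$, invariant under integer shifts. On the $n$-th piece $H\le Ce^{|n|}$. By boost covariance it suffices to bound $\|\chi(P)\Xi\|$ for a smooth $\chi$ supported in $Q^+>0$, $|\Theta|<1$, $|Q_\perp|<3w$, $|Q^+Q^--(m_1+m_2)^2|<2\Delta$.

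At $\Delta=w=0$, eq.~(\ref{poly}) has the double root $m_2e^\Theta$. For small $\Delta$ and $w$, the function $p_2(\theta_2)$ therefore has two zeros within $\alpha/2$ of $\Theta$. It is bounded away from zero in the part of the strip $|\Im\theta_2|\le5$ where $|\theta_2-\Theta|\ge\alpha$. The same holds for $p_1=q^+[(Q-q)^2-m_2^2]$ as a function of $\theta_1$. Following Hermite's interpolation formula, put
\[
f_j^\flat=h\,e^{-\theta^2}\oint_{|\theta'-\Theta|=\alpha}\frac{d\theta'}{2\pi i}\,e^{\theta'+\theta'^2}G_j(\theta')\,
\frac{p_j(\theta')-p_j(\theta)}{p_j(\theta')\,(e^{\theta'}-e^\theta)}\,.
\]
The integral is a polynomial of degree one in $e^\theta$. Every seminorm of $f_j^\flat$, and of its $Q$ derivatives, is at most $C{\cal M}_j(\Theta)$. By Cauchy's formula $f_j=f_j^\flat+p_jv_j$, where $v_j$ is a smooth function of $Q$ with values in ${\cal A}$.

For a smooth, compactly supported, vector-valued function $X(Q)=\int d^4a\,e^{iQ\cdot a}\check X(a)$, define ${\cal E}[X]=\int d^4a\,U(a)\check X(a)$. Its norm is bounded by finitely many derivatives of $X$. For constant $X_0$ we have ${\cal E}[\chi X_0]=\chi(P)X_0$, and integration by parts gives ${\cal E}[(Q-P)^\mu X]=0$. Multiply
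\[
\Xi(f_1,f_2)=\Xi(f_1^\flat,f_2^\flat)+\Xi(f_1,p_2v_2)+\Xi(p_1v_1,f_2^\flat)
\]
by $\chi(Q)$ and apply ${\cal E}$. On shell $p_2=k^+(Q-k+q)\cdot(Q-q-k)$, and similarly for $p_1$. By eq.~(\ref{mom}) the last two terms have the form $(Q-P)^\mu X_\mu$, and they drop out. We are left with $\chi(P)\Xi={\cal E}[\chi\,\Xi(f_1^\flat,f_2^\flat)]$. The continuity of $\Xi$ now gives eq.~(\ref{thr}).

\section*{Applications to lattice calculations}

In a decay along the third axis, the final rapidities differ by $y$, where
\[
M_D^2=m_1^2+m_2^2+2m_1m_2\cosh y\,.
\]
We use the frame in which they are $\bar\theta_1=-y/2$ and $\bar\theta_2=y/2$. Let $G_\sigma(\theta)=e^{-\theta^2/2\sigma^2}/\sqrt{2\pi\sigma^2}$. Take $f_j=2(2\pi)^3G_\sigma(\theta-\bar\theta_j)h(q_\perp)$, where $h\ge0$ is smooth, has unit integral and vanishes for $|q_\perp|\ge w$. The quantity to be computed is
\[
\bar A=\int d\theta_1d\theta_2\,d^2q_\perp d^2k_\perp\,G_\sigma(\theta_1-\bar\theta_1)G_\sigma(\theta_2-\bar\theta_2)\,h(q_\perp)h(k_\perp)\,A(q,k)\,.
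\]
This is an average of the complex amplitude with a positive weight of unit integral. All hadrons are on shell and, as in ref.~\cite{cfms}, the weak vertex absorbs the momentum mismatch. If the amplitude is continuous at the physical point, $\bar A$ tends to its value there when first $\sigma$ and then the other widths go to zero, with the $D$ packet also normalized to unit integral.

Our main result is the following. {\it Let $0<c<c_0$ and $0<\varepsilon<1$, and take $w$ small enough. There are constants $C$ and $N$ such that, for all $y\ge\varepsilon$, $\sigma\le1$, $L\ge1$ and all $\Phi$,}
\be
|A_L-\bar A|\le\frac{C\,\|\Phi\|_{-\ell}}{\sigma^2}\Bigl[e^{Ny+25/\sigma^2}\,e^{-cL}+e^{-(y-\varepsilon)^2/4\sigma^2}\Bigr]\,. \label{main}
\ee
The dynamics enters $C$ and $N$ only through the masses and the bound (\ref{temp}).

The first term follows from eq.~(\ref{rate}), because each seminorm of $f_j$ is at most $C\sigma^{-1}e^{Ny/2+25/2\sigma^2}$. For the second we must bound $\Xi-\Psi_\out(f_1f_2)$ on the complement of the vacuum. Take $\alpha=\varepsilon/8$. Choose $\Delta<2m_1m_2(\cosh\alpha-1)$ small enough for eq.~(\ref{thr}), and then $w$ so small that also $s_w<(m_1+m_2)^2+\Delta$. By assumption 3 and eq.~(\ref{identity}), the difference consists of $E_\Delta\Xi$ and of an {\it in} and an {\it out} state. The wave functions of these two states are bounded by $f_1f_2$ and vanish for $\theta_2-\theta_1>\alpha$. Now
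\[
G_\sigma(\theta_1-\bar\theta_1)G_\sigma(\theta_2-\bar\theta_2)=\frac{e^{-S/4\sigma^2}}{2\pi\sigma^2}\,,\qquad S=(\theta_1+\theta_2)^2+(\theta_2-\theta_1-y)^2\,.
\]
For real rapidities with $\theta_2-\theta_1\le\alpha$,
\[
S\ge(y-\alpha)^2+(\theta_1+\theta_2)^2+(\theta_2-\theta_1-\alpha)^2\,,
\]
which gives the required bound on the two scattering states. For complex rapidities with $|\theta_j-\Theta|\le\alpha$,
\[
\Re S\ge2\Theta^2+y^2-4\alpha y-8\alpha^2\ge2\Theta^2+(y-\varepsilon)^2\,.
\]
Inserting this in eq.~(\ref{thr}) completes the proof of eq.~(\ref{main}).

We next consider errors in the data. {\it If $R$ is known with an error of at most $\delta$, the induced error on $A_L$ is at most $\delta\int|{\cal K}_L|$. This integral does not depend on $y$, and}
\be
\lim_{L\to\infty}\int d\rho\,d\eta\,d^2q_\perp\,|{\cal K}_L|\le\Bigl(1+\frac1{2m_1}\int|u'|\Bigr)\,e^{\pi^2/8\sigma^2}\,. \label{stab}
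\ee
The prefactor can be brought arbitrarily close to one by widening the window $u$.

Indeed, changing $y$ only translates ${\cal K}_L$ in $\eta$. Put $\lambda=m_{1\perp}\rho$. The horizontal parts of the contour in eq.~(\ref{psi}) are exponentially small. The vertical part, divided by $I_0(\lambda)$, is the average of $f_1(\eta+i\pi/2+i\phi)$ with the probability density $e^{\lambda\cos\phi}/2\pi I_0(\lambda)$, which concentrates at $\phi=0$. Hence $\psi/I_0$ and $\partial_\rho\psi/(m_{1\perp}I_0)$ both tend to $f_1(\eta+i\pi/2)$ in $L^1(d\eta)$, uniformly in $q_\perp$. Since $\lambda I_0(\lambda)K_0(\lambda)\to1/2$,
\be
{\cal K}_L-\Bigl(u+\frac{u'}{2m_{1\perp}}\Bigr)\,h(q_\perp)\,G_\sigma(\eta-\bar\theta_1-i\pi/2)\longrightarrow0\quad\mbox{in }L^1\,. \label{limw}
\ee
Equation (\ref{stab}) follows from $|G_\sigma(\eta-i\pi/2)|=e^{\pi^2/8\sigma^2}G_\sigma(\eta)$.

{\it No method based on $R$ can guarantee an error below $\delta e^{\pi^2/8\sigma^2}$ for all sources.} To see this, take free fields and a two-particle source $\Phi$ whose amplitude, averaged over $k$ with $f_2$, is $\delta\,e^{\pi\nu/2}e^{-i\nu(\theta_1-\bar\theta_1)}$ for $|q_\perp|\le w$ and zero otherwise. It can be chosen with $\|\Phi\|_{-1}<\infty$. Equation (\ref{ratio}) gives $|R|=\delta\,|K_{i\nu}(\lambda)|/K_0(\lambda)\le\delta$. For $\nu=\pi/2\sigma^2$ one finds $\bar A=\delta e^{\pi^2/8\sigma^2}$. Both $\Phi$ and $-\Phi$ are compatible with vanishing data, so any method errs by at least $\bar A$ on one of them.

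Some comments on the use of these results are in order.
\begin{itemize}
\item The resolution and the accuracy are controlled separately. At fixed $\sigma$, the first term of eq.~(\ref{main}) can be made arbitrarily small while the amplification of errors stays bounded. The second term is comparable to the Gaussian weight at threshold. It is negligible when $\sigma\ll y$.
\item Since $y\simeq\ln(M_D^2/m_1m_2)$, the distance required by eq.~(\ref{main}) grows only logarithmically with the energy. We have not tried to optimize the constant 25.
\item The ratio $R$ is the natural quantity to which an error should be assigned. Choosing $f_1\propto G_{\sigma'}(\theta-\eta_0-i\pi/2)$ turns the weight in eq.~(\ref{limw}) into a real Gaussian in $\eta$, of any width $\sigma'$. Equation (\ref{rate}) shows that this local average of $R$ has a finite plateau. Equation (\ref{stab}) is directly useful when the noise on the unamputated function falls as fast as the propagator. If that noise is instead a constant $\delta_0$, one has $\delta=O(\delta_0e^{\gamma_1L})$. Optimizing $L$ then gives the plateau with an error $O(\delta_0^{c/(c+\gamma_1)})$. For two pions this exponent is arbitrarily close to $1/2$, at every energy.
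\item The price is paid in the external momenta. At the centre of the weight, meson 2 in eq.~(\ref{eqtime}) has energy $m_2\cosh y$. This is about $0.75$ GeV for $K\to\pi\pi$, $3.3$ GeV for $D\to K\pi$ with the kaon as meson 1, and $100$ GeV for $B\to\pi\pi$. The tails of the weight reach higher values. The application to $B$ decays is therefore one of principle.
\item The choice $\Phi=J(0)\Omega$, with a local current $J$, gives time-like form factors.
\end{itemize}

We end with an example that compares the time dependence and the space dependence. Take independent real free fields $\phi_j$ of masses $(2j+1)m$, $j\ge0$, together with $\phi'$, $\Sigma$ and $D$, of masses $m$, $2m$ and $M_D\ge8m$. Let
\[
\Pi_1=\sum_{j\ge0}\phi_j+\phi'\Sigma\,,\qquad\Pi_2=\phi'\,,\qquad{\cal H}_W=D\Bigl(\Sigma+\sum_{j=0}^na_j\phi_j\phi'\Bigr)\,.
\]
Assumptions 1--3 hold with $m_j'=3m$, and the decay amplitude is $a_0$. Put $\xi_j=(2j+1)^2m^2$, $\omega_j=(\vec q^{\,2}+\xi_j)^{1/2}$ and $\omega=\omega_0$. The amputated rest-frame function of ref.~\cite{cfms} is
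\be
R^{{\cal H}_W}(t,\vec q)=\frac{\omega}{2m}\,e^{(2\omega-2m)t}+\omega e^{\omega t}\sum_{j=0}^na_j\frac{e^{-\omega_jt}}{\omega_j}\,. \label{example}
\ee
The first term is the growing exponential of Maiani and Testa. We compare $a_j=0$ with
\[
a_j=(-1)^j(2j+1)\frac{n!\,(n+1)!}{(n-j)!\,(n+j+1)!}\,,
\]
for which $a_0=1$ and $|a_j|\le2j+1$.

With this choice the sum in eq.~(\ref{example}) is $\prod_{j=1}^n(\xi_0-\xi_j)$ times the divided difference, at $\xi_0,\dots,\xi_n$, of
\[
\frac{e^{-t\sqrt{\vec q^{\,2}+\xi}}}{\sqrt{\vec q^{\,2}+\xi}}=\int_0^\infty\frac{d\tau}{\sqrt{\pi\tau}}\,e^{-\tau(\vec q^{\,2}+\xi)-t^2/4\tau}\,.
\]
The product has modulus $(2m)^{2n}n!\,(n+1)!$. The integral shows that the $n$-th derivative in $\xi$ is largest in modulus at $t=0$, so the divided difference is at most $\omega^{-2n-1}$ in modulus. Let $n$ be the integer part of $M_D/8m$. For all $t>0$ and all $\omega\ge M_D/4$, the ratio of the second term of eq.~(\ref{example}) to the first is then bounded by
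\[
(2m/\omega)^{2n}\,n!\,(n+1)!\le e^2n(n+1)\,e^{-2n}\,.
\]
To distinguish the amplitude $1$ from the amplitude $0$ with these data, any analysis needs a relative precision $e^{-M_D/4m}$, up to powers of $M_D/m$.

In the equal-time ratio at $q_\perp=0$, the field $\phi_j$ contributes $a_jK_0((2j+1)m\rho)/K_0(m\rho)$. The term with $\Sigma$ is bounded by $K_0(2m\rho)/K_0(m\rho)$. Therefore $R=a_0+O(e^{-m\rho})$, uniformly in $\eta$ and $M_D$.

\section*{Conclusion}

Under assumptions 1--3 on the mass spectrum, both obstacles found by Maiani and Testa disappear when one final meson is separated in space and the Lorentz frame is integrated over with the weight (\ref{est}). The {\it in} and {\it out} amplitudes appear at different rapidities, and off-shell contributions decay exponentially. The smeared amplitude and its phase are obtained at any energy, with no model of the final-state interactions and with a bounded, optimal amplification of errors. Channels that violate eq.~(\ref{c0}), the effects of finite volume and lattice spacing, and the numerical feasibility of the method remain open.

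\end{document}
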